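\documentclass[aps,prx,onecolumn,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\sP}{\mathsf{\#P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Exp}{\mathsf{exp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\LH}{\textsc{LocalHamiltonian}}
\newcommand{\IE}{\textsc{IsingEnergy}}

\begin{document}
\title{The hardness of precise ground-state energies in gapped Ising chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estimating the ground-state energy of a local Hamiltonian to inverse-exponential precision is $\PSPACE$-complete.
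Deshpande, Gorshkov, and Fefferman showed that an inverse-polynomial spectral gap makes the problem $\PP$-complete.
Their hard instances are 3-local, have no geometric structure, and have a gap that closes as the system grows.

We show that the problem stays $\PP$-complete for nearest-neighbor chains with a constant gap.
Under Turing reductions, this holds even for the spin-$1/2$ Ising chain in transverse and longitudinal fields, arbitrarily close to the point where the spins decouple.
Hard instances are also typical: at weak coupling, computing the energy precisely for $90\%$ of Ising chains with independent random parameters is $\sP$-hard.
Finally, we remove the gap from the $\PP$ upper bound.
It suffices that only polynomially many distinct levels lie within an inverse-polynomial distance of the ground-state energy, whatever their spacings and degeneracies.
\end{abstract}
\maketitle

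\section{Introduction}

A spectral gap is the usual reason to expect a ground state to be simple.
In two settings this expectation has become a theorem.
Gapped spin chains obey an area law \cite{Hastings}, and their ground-state energies can be estimated efficiently \cite{LVV}.
Weakly coupled spins in a strong field have a convergent perturbation series, which also yields an efficient algorithm \cite{BDL}.
In both cases, the time needed for $n$ spins and additive error $\delta$ is polynomial in $n$ and $1/\delta$.

For an exactly solvable model one can do much better and obtain the energy in time polynomial in the number of digits.
This is the precise regime, $\delta=2^{-\poly(n)}$.
The \LH\ problem, which is $\QMA$-complete at inverse-polynomial precision \cite{KSV}, becomes $\PSPACE$-complete in this regime \cite{FL}.
Deshpande, Gorshkov, and Fefferman \cite{DGF} showed that a spectral gap of $1/\poly(n)$ lowers its complexity to exactly $\PP$.
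Their hardness proof uses a clock Hamiltonian whose gap vanishes with the length of the encoded circuit.
It therefore leaves room for a further drop in complexity when the gap is constant, when the system is one dimensional, or when the interactions are weak.

In this work, we show that there is no further drop, even when all three conditions hold and the model is the Ising chain.
We also show that the $\PP$ upper bound needs much less than a gap.

The rest of this section describes the results and the ideas behind them.
Section~\ref{sec:defs} defines the problems.
Section~\ref{sec:pp} proves the upper bound and treats qudit chains, Section~\ref{sec:ising} treats the Ising chain, and Section~\ref{sec:avg} treats random chains.
The Appendices prove the lemmas stated along the way.

\subsection{Preliminaries}

We write $1/\Exp$ for a quantity of the form $2^{-\poly(n)}$.
Counting the inputs accepted by a Boolean circuit is complete for $\sP$.
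Deciding whether more than half of the inputs are accepted is complete for $\PP$.
A many-one reduction maps one instance to one instance with the same answer, whereas a Turing reduction may make polynomially many oracle queries.
All our reductions run in polynomial time.
The classes $\PP$ and $\sP$ are equivalent under Turing reductions.

A $\GapP$ function is a difference of two $\sP$ functions.
Such functions are closed under uniform sums of exponentially many terms and uniform products of polynomially many factors, and testing the sign of one is in $\PP$ \cite{FFK}.
Moreover, $\PP$ is closed under polynomial-time truth-table reductions \cite{FR}, and hence under disjunctions of polynomially many queries.

\subsection{Results}

Table~\ref{tab:results} compares our results with earlier ones.
We strengthen both halves of the $\PP$-completeness theorem of Ref.~\cite{DGF}.

On the hardness side, Theorem~\ref{thm:qudit} gives $\PP$-completeness under many-one reductions for qudit chains with a constant gap.
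Our main result, Theorem~\ref{thm:ising}, shows that precise energies are $\sP$-hard to compute for the Ising chain
\begin{equation}\label{eq:ising}
H(c)=-\sum_{i=1}^{n}(h_iZ_i+g_iX_i)-\sum_{i=1}^{n-1}J_iZ_iZ_{i+1},\qquad c=(h,g,J)\in\mathbb R^{3n-1},
\end{equation}
even when $H(c)$ is exponentially close to $-\sum_iZ_i$.
In particular, under Turing reductions, this settles the 2-local case of $\PP$-hardness left open in Ref.~\cite{DGF}.
Theorem~\ref{thm:avg} shows that the problem is hard on average over every cube of parameters in the weak-coupling region, including cubes of exponentially small side.

On the other side, Theorem~\ref{thm:levels} places the precise problem in $\PP$ whenever a window of width $1/\poly$ above the ground-state energy contains polynomially many distinct levels.
A spectral gap is the case of a single nondegenerate level.

\begin{table}[t]
\begin{tabular}{@{}l@{\quad}l@{\quad}l@{\quad}l@{}}\toprule
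Hamiltonians & Spectral promise & Complexity & Source\\\midrule
3-local & none & $\PSPACE$-complete & Ref.~\cite{FL}\\
3-local & gap $1/\poly$ & $\PP$-complete & Ref.~\cite{DGF}\\\midrule
$k$-local & few low-lying levels & in $\PP$ & Theorem~\ref{thm:levels}\\
Qudit chain & constant gap & $\PP$-complete (many-one) & Theorem~\ref{thm:qudit}\\
Ising chain & constant gap & $\PP$-complete (Turing) & Theorem~\ref{thm:ising}\\
Random Ising chain & constant gap & $\sP$-hard on average & Theorem~\ref{thm:avg}\\\bottomrule
\end{tabular}
\caption{Complexity of ground-state energies at inverse-exponential precision.}\label{tab:results}
\end{table}

\subsection{Techniques}

\textbf{A clock bound to its initial time.}---
We use a clock construction in which every configuration except the initial one costs energy.
The ground state is then a history state with exponentially decaying weights, and the gap is constant.
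A small output penalty, as in Ref.~\cite{DGF}, reads the answer from the tail of this state.

\textbf{Exact continuation of perturbation series.}---
Ordinary perturbative gadgets do not help in passing from this clock to the Ising chain, because their errors are far larger than the signal in the tail.
We avoid these errors by working with the coefficients of the perturbation series.
The coefficients are rational functions of the unperturbed energies.
Precise energies of weakly coupled chains determine these functions exactly, and we may then evaluate them anywhere.
We evaluate them in a limit where the reference state is no longer the ground state and is resonant with exponentially many other states.
The resonance conditions act as exact local constraints, which we use to run a computation.

\textbf{Interpolation along a random line.}---
At weak coupling the energy is analytic in a region whose size does not depend on $n$.
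This makes it close enough to a low-degree polynomial for a worst-case to average-case reduction.

\textbf{All polynomial filters at once.}---
The upper bound of Ref.~\cite{DGF} applies one fixed filter, a high power of the operator.
We test all filters of a given degree simultaneously by asking whether a matrix of moments is positive semidefinite.
This includes the filter that vanishes on the unknown low-lying levels.

\subsection{Discussion}

Unless $\mathsf P=\PP$, no deterministic algorithm for gapped chains or for weakly coupled spins runs in time $\poly(n,\log(1/\delta))$.
The same is true for the ground-state expectation values of the terms in Eq.~\eqref{eq:ising}, since these determine the energy.
Thus the $\mathsf P^{\PP}$ upper bound for local observables in Ref.~\cite{DGF} is already tight, under Turing reductions, for the gapped Ising chain.

None of the three kinds of terms in Eq.~\eqref{eq:ising} can be dropped.
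The spins decouple if $J=0$, the chain is classical if $g=0$, and it maps to free fermions if $h=0$ \cite{Pfeuty}.
Each case is solvable in time $\poly(n,\log(1/\delta))$.
Theorem~\ref{thm:avg} shows how fragile this is: exponentially weak disorder around a weakly coupled free-fermion chain makes the precise problem hard on average.

Our results also refine the role of the gap.
Enlarging it from $1/\poly$ to a constant does not make the problem easier, and shrinking it does not by itself make the problem harder.
Unless $\PP=\PSPACE$, any family that is $\PSPACE$-hard under many-one reductions must have superpolynomially many distinct low-lying levels.

We have not optimized the constants or the polynomial overheads, which are very large, and the results say nothing new about inverse-polynomial precision.
We leave open whether the Ising problem is $\PP$-hard under many-one reductions, and what happens for translation-invariant chains.

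\subsection{Related work}

The closest work is Ref.~\cite{DGF}.
Without a gap, \LH\ is $\QMA$-complete on a line of qudits \cite{AGIK} and, by a recent result, on a line of qubits with XYZ interactions \cite{GKR}.
The transverse-field Ising model is $\mathsf{StoqMA}$-complete on graphs of degree three \cite{BH}.
These results concern inverse-polynomial precision, where gapped chains are easy.

Biased and bound clocks are not new \cite{CLN,Bausch}.
Kuwahara \cite{Kuwahara} recently used history states bound to a potential well to hide large entanglement in the tails of gapped ground states.
Theorem~\ref{thm:qudit} uses the same mechanism to hide a counting problem.
It does not conflict with the gap bounds of Refs.~\cite{GC,CB}, which concern histories with appreciable weight at late times.

The proof of Theorem~\ref{thm:ising} borrows several tools.
These are interpolation in counting reductions \cite{Valiant}, the domain-wall encoding \cite{KSV,Chancellor}, the construction of a tridiagonal matrix from spectral data \cite{BG}, and Wrochna's simulation of rewriting rules by single-letter changes \cite{Wrochna}.
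Theorem~\ref{thm:avg} follows the interpolation method of Lipton \cite{Lipton}, which has been applied to random circuits \cite{BFNV,BFLL}, Hamiltonian dynamics \cite{Quek}, and spin-glass partition functions \cite{GK}.
Our decoder is a version of the robust Berlekamp--Welch algorithm \cite{BFLL}, and the use of linear programming in it is due to Quek \cite{Quek}.
The filters in Theorem~\ref{thm:levels} are those familiar from the analysis of the Lanczos method.

\section{Definitions and complete problems}\label{sec:defs}

Our Hamiltonians act on $n$ qudits of fixed dimension.
They are sums of polynomially many $k$-local terms of polynomially bounded norm.
The real and imaginary parts of their entries, like all other input numbers, are rationals of polynomial length.
The eigenvalues are $E_1\le E_2\le\cdots$, counted with multiplicity.

\begin{defn}[$(\delta,\Delta)$-\LH\ \cite{DGF}]
The input is a Hamiltonian with $E_2-E_1\ge\Delta$ and thresholds with $b-a\ge\delta$.
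The answer is YES if $E_1\le a$ and NO if $E_1\ge b$, and one of these is promised to hold.
\end{defn}

\begin{defn}[\IE]
The input is a rational vector $c$ and an integer $B$ in unary.
The output is a number within $2^{-B}$ of the ground-state energy $E(c)$ of Eq.~\eqref{eq:ising}.
\end{defn}

Let $c_\varphi$ be the decoupled point $h_i=\cos\varphi$, $g_i=\sin\varphi$, $J_i=0$.
Its weak-coupling region is
\[
\mathcal C_\varphi=\{c:\|c-c_\varphi\|_\infty\le\eta\},\qquad \eta=2^{-42}.
\]
We use the following special case of Theorems 1 and 2 of Bravyi, DiVincenzo, and Loss \cite{BDL}.

\begin{fact}\label{fact:bdl}
Let $V$ be a sum of nearest-neighbor terms on a chain of $n$ qubits, one per bond, each of norm at most $2^{-18}$.
Then $2\sum_i\proj1_i+V$ has a unique ground state and gap at least $1$.
Its ground-state energy differs by at most $n2^{-15-k}$ from the perturbation series in $V$ truncated at order $k\ge1$.
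\end{fact}

Suppose $\|x\|_\infty\le2^{-21}$.
After a uniform rotation of the spins, $H(c_\varphi+x)+n$ has this form, since at most five Pauli terms need to be assigned to each bond.
In particular, every chain in $\mathcal C_\varphi$ has gap at least $1$.

\begin{thm}\label{thm:qudit}
For every constant $0<\Delta<1$, the problem $(1/\Exp,\Delta)$-\LH\ is $\PP$-complete under many-one reductions.
This holds for stoquastic nearest-neighbor chains of $65$-level qudits with terms of norm at most $1$.
\end{thm}

\begin{thm}\label{thm:ising}
For every nonnegative polynomial $p$, \IE\ restricted to $\|c-c_0\|_\infty\le\eta2^{-p(n)}$ is $\sP$-hard under deterministic Turing reductions.
Consequently, $(1/\Exp,1)$-\LH\ for these chains is $\PP$-complete under Turing reductions.
\end{thm}

\section{Problems characterized by $\PP$}\label{sec:pp}

We begin with the upper bound, which supplies the containments in Theorems~\ref{thm:qudit} and~\ref{thm:ising}.

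\begin{thm}\label{thm:levels}
Let $K=\poly(n)$ and $\gamma=1/\poly(n)$.
The problem $(1/\Exp,0)$-\LH\ is in $\PP$ under the promise that YES instances have at most $K$ distinct eigenvalues in $[E_1,E_1+\gamma]$.
\end{thm}

\begin{proof}
Put $\tilde H=H-b$ and $\delta=b-a$.
We may assume $\|\tilde H\|\le\Lambda$ for a known $\Lambda=\poly(n)$, since a larger $|b|$ makes the instance trivial.
In the NO case, $\Tr[\tilde H\,p(\tilde H)^2]\ge0$ for every real polynomial $p$.

In the YES case, the least eigenvalue $\alpha$ of $\tilde H$ is at most $-\delta$.
Let $\mu_1,\dots,\mu_r$, with $r\le K$, be the distinct eigenvalues in $(0,\alpha+\gamma]$, and take
\[
p(x)=(\Lambda-x)^s\prod_{j=1}^r(x-\mu_j).
\]
The eigenvalue $\alpha$ contributes at most $-\delta^{2r+1}(\Lambda-\alpha)^{2s}$ to the trace.
A positive contribution can come only from a positive eigenvalue above $\alpha+\gamma$, and it is at most
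\[
\Lambda^{2r+1}(\Lambda-\alpha-\gamma)^{2s}\le\Lambda^{2r+1}(\Lambda-\alpha)^{2s}e^{-s\gamma/\Lambda}.
\]
There are $2^{O(n)}$ eigenvalues.
The trace is therefore negative once $e^{s\gamma/\Lambda}>2^{O(n)}(\Lambda/\delta)^{2K+1}$, which holds for a known $s=\poly(n)$.

Let $q>0$ be a common denominator of the entries of $\tilde H$, and define
\[
\mathcal M_{ij}=\Tr\big[(q\tilde H)^{i+j+1}\big],\qquad 0\le i,j\le s+K.
\]
For a real vector $y$ we have $y^{\mathsf T}\mathcal My=q\Tr[\tilde H\,p(\tilde H)^2]$, where $p(x)=\sum_iy_i(qx)^i$.
Hence the answer is NO exactly when $\mathcal M\succeq0$.
This holds exactly when every coefficient of the polynomial $\det(xI+\mathcal M)$ is nonnegative.

Each $\mathcal M_{ij}$ is a sum, over closed paths of basis states, of the real part of an efficiently computable Gaussian integer.
It is therefore a $\GapP$ function.
Each coefficient of $\det(xI+\mathcal M)$ is a sum of principal minors, so it is also a $\GapP$ function by the Leibniz formula.
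Asking whether some coefficient is negative is a disjunction of polynomially many $\PP$ queries, and so is in $\PP$.
\end{proof}

Both worst-case hardness proofs start from the same classical machine.
A \emph{rule} $(\sigma,\tau)\to(\sigma',\tau')$ on bond $j$ rewrites sites $j$ and $j+1$ of a string.
Two strings are adjacent if a rule takes one to the other.
The alphabet has a blank symbol $\square$, and some of its symbols are called heads.

\begin{lemma}\label{lem:machine}
Given a circuit $f:\{0,1\}^m\to\{0,1\}$, one can construct in polynomial time rules on $L$ sites, over a fixed alphabet $\Gamma$ of $65$ symbols, such that the connected component $\mathcal T$ of $\square^L$ has the following properties.
\begin{enumerate}
\item[(i)] $\mathcal T$ is a tree, and the rules point away from the root $\square^L$.
It has one leaf for each $x\in\{0,1\}^m$, and all leaves have the same polynomial depth $T$.
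The nonblank sites of a vertex, its number of children, and the bond of its outgoing rules are efficiently computable functions of its depth alone.
\item[(ii)] Every vertex other than the root has exactly one head, and its site $L$ is nonblank.
Both sides of every rule contain a head, except for the left side $(\square,\square)$ of a single start rule on bond $L-1$.
Every rule changes both of its sites.
On each bond, a pair of symbols occurs in at most three rules.
\item[(iii)] Certain symbols at one fixed site are called flagged.
There is a known depth $t_*\le T$, reached after all branching has ended, such that the vertex at depth $t$ on the path to leaf $x$ is flagged exactly when $t\ge t_*$ and $f(x)=1$.
\end{enumerate}
\end{lemma}
\noindent The construction is in Appendix~\ref{app:machine}.

\begin{proof}[Proof of Theorem~\ref{thm:qudit}]
Let $p=2^{-m}|f^{-1}(1)|$.
It is $\PP$-hard to decide whether $p\ge\frac12+2^{-m}$ (YES) or $p\le\frac12$ (NO).
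Let $U_j=I-\proj{\square}_j$ and $U=\sum_jU_j$.
Let $A_j$ be the sum of $\ket{\sigma'\tau'}\bra{\sigma\tau}+\mathrm{h.c.}$ over the rules on bond $j$, and let $F$ be the one-site projector onto flagged symbols.
Fix a rational constant $0<\lambda\le1/20$ with $1-10\lambda\ge\Delta$, and set
\[
H'=U-\lambda\sum_jA_j,\qquad H=H'-\epsilon F,\qquad 0<\epsilon\le\lambda .
\]

We first bound the gap on the full Hilbert space.
By (ii), $\|A_j\|\le3$, and $A_j$ annihilates $\ket{\square\square}$ for $j<L-1$.
Thus $A_j\preceq3(U_j+U_{j+1})$ for these $j$, and
\[
H'\succeq H\succeq(1-6\lambda)U-4\lambda .
\]
The kernel of $U$ is spanned by $\ket{\square^L}$, which has expected energy zero.
By the min-max principle, both $H$ and $H'$ satisfy $-1\le E_1\le0$ and $E_2\ge1-10\lambda$.

Next we solve $H'$.
Let $\ket t$ be the normalized uniform superposition of the vertices at depth $t$.
By (i), these states span an invariant subspace.
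On it, $H'$ is a known tridiagonal matrix with diagonal entries in $[0,L]$ and off-diagonal entries $-\lambda$ or $-\sqrt2\lambda$.
The subspace contains $\ket{\square^L}$, so it contains the ground state $\ket\psi=\sum_t\psi_t\ket t$, whose energy we call $E'$.
By the Perron--Frobenius theorem, we may take all $\psi_t>0$.
The eigenvalue equation then gives $(L+1)\psi_t\ge\lambda\psi_{t-1}$.
Since some $\psi_t^2$ is at least $1/(T+1)$,
\[
w:=\sum_{t\ge t_*}\psi_t^2\ \ge\ \psi_T^2\ \ge\ w_0:=\frac1{T+1}\Big(\frac{\lambda}{L+1}\Big)^{2T}.
\]
The tridiagonal matrix has polynomial size and gap at least $1/2$, so $E'$ and $w$ can be computed efficiently to polynomially many bits.

By (iii), $\bra\psi F\ket\psi=wp$.
Applying Eq.~\eqref{eq:cauchy} of Appendix~\ref{app:rs} to $H'-E'$ in its eigenbasis gives
\[
|E_1(H)-E'+\epsilon wp|\le\sum_{k\ge2}(4\epsilon)^k\le32\epsilon^2 .
\]
Choose $\epsilon=2^{-m-8}w_0$, and put $s=2^{-m}\epsilon w$ and $E_*=E'-\epsilon w/2$.
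Then $32\epsilon^2\le s/8$.
Hence $E_1(H)\le E_*-7s/8$ in the YES case and $E_1(H)\ge E_*-s/8$ in the NO case.
Take rational $a$ and $b$ within $s/8$ of $E_*-3s/4$ and $E_*-s/4$, respectively.
These are valid thresholds, and $b-a\ge s/4\ge2^{-\poly}$.
\end{proof}

\section{Hardness of the Ising chain}\label{sec:ising}

The proof of Theorem~\ref{thm:ising} goes through the coefficients of perturbation series.
Let $D$ be a diagonal matrix whose kernel is spanned by one basis state $\ket0$.
Write $D^+$ for its pseudoinverse, which inverts the nonzero entries.
We denote by $e_k(D^+,V)$ the coefficient of $\lambda^k$ in the eigenvalue of $D+\lambda V$ that vanishes at $\lambda=0$.
Appendix~\ref{app:rs} reviews these coefficients.

The first step imposes exact constraints inside blocks of qubits.
An \emph{Ising operator} is a real linear combination of $I$, $Z_i$, $X_i$, and $Z_iZ_{i+1}$.
Let $n_i=\proj1_i$ and $N=\sum_in_i$.
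Given a partition of the chain into consecutive blocks, let $\Pi$ project onto the basis states in which every block has the form $1\cdots10\cdots0$, where either run may be empty.
In this section, ``the oracle'' solves the restricted problem of Theorem~\ref{thm:ising}.

\begin{lemma}\label{lem:wall}
Let $V$ be an Ising operator with $\|V\|\le1/10$ whose coefficients can be computed in time polynomial in $n$ and the number of bits.
With the oracle, the least eigenvalue of $\Pi(N+V)\Pi$ on the range of $\Pi$ can be computed to $B$ bits in time $\poly(n,B)$.
\end{lemma}

The second step imposes exact constraints between blocks.

\begin{defn}[Word system]
A word system $S$ of length $M$ over $q\ge2$ letters consists of sets $S_0,\dots,S_M\subseteq\{0,\dots,q-1\}^2$, each containing $(0,0)$.
A word $y_1\cdots y_M$ is valid if $(y_i,y_{i+1})\in S_i$ for all $i$, where $y_0=y_{M+1}=0$.
Two valid words are adjacent if they differ in exactly one position.
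Let $G$ be the adjacency matrix on the valid words plus $M$ times the identity.
Let $\Phi$ be the diagonal matrix that counts the indices $i$ with $(y_i,y_{i+1})\ne(0,0)$.
We write $e_k(S)=e_k(\Phi^+,G)$.
\end{defn}

\begin{lemma}\label{lem:resonance}
For fixed $q$, the oracle allows $e_k(S)$ to be computed exactly in time $\poly(M,k)$.
\end{lemma}

The last step runs the machine of Lemma~\ref{lem:machine} inside a word system.

\begin{lemma}\label{lem:words}
For some fixed $q$, computing $e_k(S)$ from $S$ and a unary $k$ is $\sP$-hard.
\end{lemma}

\noindent Lemmas~\ref{lem:wall} and~\ref{lem:resonance} are proved in Appendix~\ref{app:ising}, and Lemma~\ref{lem:words} in Appendix~\ref{app:words}.

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
Lemmas~\ref{lem:resonance} and~\ref{lem:words} give $\sP$-hardness.
For the decision problem, suppose $E(c)$ is known to lie in some interval, and place $a$ and $b$ at one third and two thirds of it.
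A YES answer implies $E(c)<b$ and a NO answer implies $E(c)>a$, even if the promise fails.
Thus $O(B+\log n)$ queries solve \IE.
Containment in $\PP$ follows from Fact~\ref{fact:bdl} and Theorem~\ref{thm:levels}.
\end{proof}

\section{Random Ising chains}\label{sec:avg}

Fix $\varphi$.
For each $n$, let $\mathcal B_n\subseteq\mathcal C_\varphi$ be an axis-parallel cube of positive side, with a rational description computable in time $\poly(n)$.
Its side may be exponentially small.
Let $\mathcal D_{n,B}$ be the distribution obtained by drawing $c$ uniformly from $\mathcal B_n$ and rounding each coordinate down to a multiple of $2^{-B}$.

\begin{thm}\label{thm:avg}
For every such family of cubes, solving \IE\ with probability at least $9/10$ over $c\sim\mathcal D_{n,B}$, for all $n$ and $B$, is $\sP$-hard under randomized Turing reductions.
\end{thm}

We need the following decoder, which is analyzed in Appendix~\ref{app:decode}.

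\begin{lemma}\label{lem:decode}
Let $K\ge1$ and $m=3K+1$, and let $p$ be a real polynomial of degree at most $K$.
Suppose we are given rationals $\epsilon$, $x\ge m$, and $y_1,\dots,y_m$, with $|y_j-p(j)|\le\epsilon$ for all but at most $K$ indices.
Then $p(x)$ can be computed in polynomial time to within $2\epsilon(2^{16}x/m)^K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
We first use the average-case solver to compute $E(c^*)$ for an arbitrary rational $c^*\in\mathcal C_\varphi$.
Draw $c$ uniformly from $\mathcal B_n$, and let $c(\theta)=c+\theta(c^*-c)$.

By Fact~\ref{fact:bdl}, $E(c_\varphi+x)=-n+\sum_{k\ge1}P_k(x)$ for real $\|x\|_\infty\le2^{-21}$.
Here $P_k$ is a homogeneous polynomial of degree $k$, and $|P_k(x)|\le n2^{-k}$.
For $k\ge2$ this bound follows by subtracting consecutive truncations, and for $k=1$ it is immediate.
Put $R_0=2^{17}$.
For real $|\theta|\le R_0$ we have $\|c(\theta)-c_\varphi\|_\infty\le(2R_0+1)\eta\le2^{-23}$, so $|P_k(c(\theta)-c_\varphi)|\le n8^{-k}$.

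Bernstein's inequality states that a polynomial of degree at most $k$ that is bounded by $1$ on $[-1,1]$ is bounded by $\rho^k$ inside the ellipse with foci $\pm1$ and sum of semiaxes $\rho$.
For $\rho=1+\sqrt2$, this ellipse contains the unit disk.
Summing over $k$, we see that $E(c(\theta))+n$ extends analytically to $|\theta|<R_0$ with modulus at most $n$.
The Taylor polynomial $p_K$ of $E(c(\theta))$ of degree $K$ therefore satisfies
\begin{equation}\label{eq:taylor}
|E(c(\theta))-p_K(\theta)|\le2n(\theta/R_0)^{K+1},\qquad0\le\theta\le1 .
\end{equation}

Let $w$ be the side of $\mathcal B_n$.
Set $\tau=w/(1000n)$, $m=3K+1$, and $\theta_j=j\tau/m$.
Choose a polynomially bounded $B$ with $3\cdot2^{-B}\le(\tau/R_0)^{K+1}$, and query the solver at the rounded points $c(\theta_1),\dots,c(\theta_m)$.
Rounding changes the energy by at most $(3n-1)2^{-B}$.
Each correct answer is thus within $\epsilon=3n(\tau/R_0)^{K+1}$ of $p_K(\theta_j)$.

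The coordinates of $c(\theta_j)$ are independent.
Each is uniform on an interval of length at most $w$ whose endpoints are within $\tau$ of the original ones.
So the law of $c(\theta_j)$ is within total variation distance $3n\cdot2\tau/w=0.006$ of the law of $c$.
Sampling $c$ to polynomially many bits changes the rounded queries with probability below $0.004$.
Each answer is then wrong with probability at most $0.11$, and the expected number of wrong answers is less than $(K+1)/3$.
By Markov's inequality, at most $K$ answers are wrong with probability at least $2/3$.

In that event, apply Lemma~\ref{lem:decode} to $p(x)=p_K(x\tau/m)$ at $x=m/\tau$.
It returns $p_K(1)$ to within $2\epsilon(2^{16}/\tau)^K\le n2^{-K}$.
By Eq.~\eqref{eq:taylor}, this is $E(c^*)$ to within $2n2^{-K}$.
We choose $K$ according to the desired precision and take the median of independent runs.
This solves \IE\ on all of $\mathcal C_\varphi$, with exponentially small failure probability.

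If $|\varphi'-\varphi|\le\eta$, the interior of $\mathcal C_\varphi\cap\mathcal C_{\varphi'}$ contains a cube of side $\eta/2$ built from three fixed rational intervals, one each for $h$, $g$, and $J$.
For large $B$, rounded points of this cube remain in $\mathcal C_\varphi$.
We therefore have an average-case solver for this cube, and the same argument solves \IE\ on $\mathcal C_{\varphi'}$.
After a number of such steps that does not depend on $n$, we reach $\mathcal C_0$, where Theorem~\ref{thm:ising} applies.
\end{proof}

\appendix

\section{The Rayleigh--Schr\"odinger series and its continuation}\label{app:rs}

Put $R=D^+$.
Expanding $(D+\lambda V)\ket\psi=E\ket\psi$ with $\langle0|\psi\rangle=1$ gives $\ket{\psi_0}=\ket0$ and
\[
e_k=\bra0V\ket{\psi_{k-1}},\qquad
\ket{\psi_k}=-RV\ket{\psi_{k-1}}+\sum_{j=1}^{k-1}e_jR\ket{\psi_{k-j}} .
\]
We use this recursion to define $e_k(R,V)$ for any diagonal $R$ with $R\ket0=0$.
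A \emph{bracket} is an expression $\bra0VR^{j_1}V\cdots R^{j_r}V\ket0$ with $r\ge0$ and all $j_i\ge1$.
Induction on $k$ gives
\begin{equation}\label{eq:brackets}
e_k(R,V)=(-1)^{k-1}\bra0V(RV)^{k-1}\ket0+\big(\text{integer combination of products of two or more brackets}\big).
\end{equation}
The combination does not depend on $R$, $V$, or the dimension.
Every term has degree $k$ in $V$ and degree $k-1$ in $R$.

Suppose the nonzero entries of $D$ are at least $1/2$ and $V$ is Hermitian.
For complex $\lambda$ with $|\lambda|\|V\|<1/4$, the circle $|E|=1/4$ avoids the spectrum of $D+\lambda V$.
It therefore encloses exactly one eigenvalue, which is analytic in $\lambda$ and is the ground-state energy for real $\lambda$.
Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
|e_k(D^+,V)|\le(4\|V\|)^k .
\end{equation}

The next lemma turns precise energies into exact rational functions.
The matrices in it may be exponentially large and are never written down.

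\begin{lemma}\label{lem:continue}
Let $D(z)$ be diagonal with $D(z)\ket0=0$, and let $V(z)$ be real symmetric, both with entries rational in $z$.
Let $R(z)$ be obtained by inverting the other diagonal entries of $D(z)$.
Suppose we know an integer polynomial $Q$ such that $Q$ and all entries of $QR$ and $QV$ are integer polynomials of degree at most $r$.
Suppose also that we know $s_0$ such that the following hold at $z=1/s$ for all integers $s\ge s_0$.
\begin{enumerate}
\item[(a)] $Q(z)\ne0$, and all diagonal entries of $D(z)$ other than that of $\ket0$ are at least $1/2$.
\item[(b)] In polynomial time, we can find a rational $\lambda_0>0$ with $\lambda_0\|V(z)\|\le1/8$, and compute the ground-state energy of $D(z)+\lambda V(z)$ to $B$ bits for any given $B$ and rational $0<\lambda\le\lambda_0$.
\end{enumerate}
Then the rational function $e_k(R(z),V(z))$ can be computed exactly, in time polynomial in $k$, $r$, and the input length.
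\end{lemma}

\begin{proof}
Fix $z=1/s$.
By Eq.~\eqref{eq:brackets}, $e_j$ is an integer divided by the known nonzero integer $[s^rQ(1/s)]^{2j-1}$.
Suppose $e_1,\dots,e_{j-1}$ are known exactly, and let $E(\lambda)$ be the energy in (b).
By Eq.~\eqref{eq:cauchy}, $|e_i|\le(2\lambda_0)^{-i}$ for all $i$, so
\[
\Big|\lambda^{-j}\Big(E(\lambda)-\sum_{i<j}e_i\lambda^i\Big)-e_j\Big|\le2\lambda(2\lambda_0)^{-j-1}.
\]
A sufficiently small $\lambda$ of polynomial length, together with polynomially many bits of $E(\lambda)$, therefore determines $e_j$ by rounding.
We obtain $e_1,\dots,e_k$ in turn.
Finally, $Q^{2k-1}e_k$ is a polynomial in $z$ of degree at most $(2k-1)r$.
We recover it by exact interpolation from $(2k-1)r+1$ consecutive values of $s$.
\end{proof}

Once a rational function is known, its limit as $z\to\infty$ can be read off.
This requires no assumption on the spectrum of $D(z)$ at large $z$.

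\section{Machine construction}\label{app:machine}

\begin{proof}[Proof of Lemma~\ref{lem:machine}]
Write $f$ as a circuit of NOT and Toffoli gates with ancillas initialized to zero.
Sites $1,\dots,P$ hold a program.
Site $P+1$ holds four bits: two work bits, a flag, and a ring bit.
Sites $P+2,\dots,L$ each hold one more ring bit.
The ring stores the wires of the circuit, and we arrange that sites $L-1$ and $L$ hold ancillas.

An instruction is one of the following permutations of the contents of site $P+1$: the identity, a swap of the ring bit with either work bit, a NOT on the ring bit, a Toffoli from the work bits to the ring bit, or a CNOT from the ring bit to the flag.
A further instruction $\star$ acts as the identity and marks the start of the program.

Define a permutation $\pi_j$ of the data on bond $j$ as follows.
For $j<P$, it swaps the two instructions.
For $j=P$, it applies the instruction at site $P$ to site $P+1$.
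For $j>P$, it swaps the two ring bits.
A \emph{round} applies $\pi_1,\dots,\pi_{L-1}$ in order.
It executes the instruction that began at site $1$, and it rotates both the program and the ring by one place.

In one revolution of the ring, every wire passes through site $P+1$.
A NOT gate thus takes one revolution.
A Toffoli gate takes five: two to swap the controls into the work bits, one to act on the target, and two to swap the controls back.
We obtain a program of polynomial length $P$ that begins with its only $\star$ and ends with its only CNOT, which copies $f(x)$ to the flag.

Each site has at most $16$ data values.
A symbol is either $\square$, a data value $\alpha$, or one of the heads $\alpha^{\mathrm w}$, $\alpha^{\triangleright}$, $\alpha^{\triangleleft}$.
This gives $65$ symbols.
Let $I_j$ be the set of initial values of site $j$.
It equals $\{0,1\}$ on the $m$ input sites, which lie beyond site $P+1$, and is a singleton elsewhere.
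The work bits and the flag start at zero.
The rules are
\begin{align*}
\text{start, } j=L-1:&\quad(\square,\square)\to(\alpha^{\mathrm w},\beta),&&\alpha\in I_j,\ \beta\in I_{j+1},\\
\text{write, } j\le L-2:&\quad(\square,\beta^{\mathrm w})\to(\alpha^{\mathrm w},\beta),&&\alpha\in I_j,\ \beta\in I_{j+1},\\
\text{compute, all } j:&\quad(\alpha^{\triangleright},\beta)\to(\alpha',\beta'^{\,\triangleright}),&&(\alpha',\beta')=\pi_j(\alpha,\beta),\\
\text{return, all } j:&\quad(\alpha,\beta^{\triangleleft})\to(\alpha^{\triangleleft},\beta),
\end{align*}
with three changes at the ends of the chain.
On bond $1$, the write and return rules produce the head $\triangleright$.
On bond $L-1$, the compute rule produces the head $\triangleleft$.
On bond $1$, the return rule is omitted when $\alpha=\star$.

Starting from $\square^L$, the head writes the initial data from right to left, branching once for each input bit.
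It then performs $P$ rounds and stops when $\star$ is back at site $1$.
Its motion does not depend on $x$.

Every string with one head has at most one predecessor.
Indeed, the type and position of the head determine the bond and the kind of the preceding rule.
The only exception is $\alpha^{\triangleright}$ at site $1$, which follows a write rule if $\alpha=\star$ and a return rule otherwise.
Within each kind, the right side of a rule determines its left side.
Also, $\square^L$ has no predecessor.
The strings reached from $\square^L$ therefore form a tree, and this tree is the entire connected component.
Properties (i)--(iii) now follow from the description, with $t_*$ the step at which the CNOT is executed.
\end{proof}

\section{From Ising chains to word systems}\label{app:ising}

\begin{proof}[Proof of Lemma~\ref{lem:wall}]
Let $W=\sum(1-n_i)n_{i+1}$, where the sum is over bonds inside blocks.
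Then $\Pi$ projects onto $\ker W$.
First let $V$ be any Ising operator with integer coefficients.
Apply Lemma~\ref{lem:continue} with
\[
D(z)=N+zW,\qquad V(z)=V,\qquad Q(z)=\prod_{i=1}^n\prod_{j=0}^n(i+jz).
\]
Condition (a) holds for $z>0$.
Since $2N=H(c_0)+n$, the operator $2(D(z)+\lambda V)$ equals $H(c)$ plus a known constant, where $c-c_0$ is linear in $(z,\lambda)$.
The oracle thus gives (b) for suitable $s_0$ and $\lambda_0$ of polynomial length.

As $z\to\infty$, we have $R(z)\to\Pi N^+$, so we obtain $e_k(\Pi N^+,V)$.
In each bracket, every $V$ can be replaced by $\Pi V\Pi$, because $\Pi\ket{0^n}=\ket{0^n}$.
These numbers are therefore the coefficients for $\Pi(N+\lambda V)\Pi$ on the range of $\Pi$.
By homogeneity, we can also compute them for rational $V$.

Given $V$ as in the statement, replace it by a rational Ising operator within $2^{-B-6}$ in norm.
This operator has norm at most $1/8$, so $|e_k|\le2^{-k}$ by Eq.~\eqref{eq:cauchy}.
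The sum of the first $B+1$ coefficients has the required accuracy.
\end{proof}

We record which models Lemma~\ref{lem:wall} reaches.
A block of $d-1$ qubits has the $d$ allowed states $\ket a=\ket{1^a0^{d-1-a}}$, for $0\le a<d$.
On these states, $N$ acts as $\operatorname{diag}(0,\dots,d-1)$, and for the $j$th qubit of the block,
\begin{equation}\label{eq:wall}
\Pi X_j\Pi=\ket{j-1}\bra j+\ket j\bra{j-1},\qquad \Pi n_j\Pi=\sum_{a\ge j}\proj a .
\end{equation}
Local fields and constants thus produce any real symmetric tridiagonal matrix.
On the bond between two blocks, the Ising operator $n_i(1-n_{i+1})$ acts as $\proj{d-1}\otimes\proj0$.

\begin{proof}[Proof of Lemma~\ref{lem:resonance}]
We construct a rational family of models that is weakly coupled near $z=0$ and reproduces $S$ as $z\to\infty$.
Constants in this proof depend only on $q$.

\emph{The family.}
For each $i=0,\dots,M$, take a block with $d=2|S_i|$ levels, numbered $0,\dots,d-1$.
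We drop the block index where possible.
Each pair $(y,y')\in S_i$ has a \emph{main} level $a$ and a \emph{twin} level $a^*$.
The main level of $(0,0)$ is level $0$.
With $\omega_i=q^{\,i\bmod3}$, put
\[
\theta_a=\theta_{a^*}=\omega_{i+1}y'-\omega_iy .
\]
We use the following observation twice:
\begin{equation}\label{eq:digits}
\text{if } m_0+m_1q+m_2q^2=0\text{ for integers }|m_j|<q,\text{ then }m_0=m_1=m_2=0 .
\end{equation}
It shows first that distinct main levels of a block have distinct $\theta_a$.
For a main level $a$, let $\nu_a=\prod_b(\theta_a-\theta_b)^2$, where $b$ ranges over the other main levels, and let $\nu$ be the product of the $\nu_a$.
Set $\rho_a=0$ and $\rho_{a^*}=\nu/\nu_a$, which is a positive integer.
The twins serve only to equalize the transition amplitudes below.

For every level $a$, main or twin, define
\begin{align*}
t_a&=a+\mathbf 1_{a\ne0}\,z+\rho_az^2+\theta_az^3,&\chi_a&=\prod_{b\ne a}(t_a-t_b),\\
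u_a&=\Big(\frac z{1+z}\Big)^a,&v_a&=-\frac{\nu z^{3d-4}}{u_a\chi_a},
\end{align*}
where $b$ now ranges over all other levels of the block.
Note that $t_0=0$.
With $\hat t=\operatorname{diag}(t_a)$ and the unnormalized vectors $u$ and $v$, let
\[
D(z)=\sum_{i=0}^M\hat t^{\,(i)},\qquad V(z)=\sum_{i=1}^M\proj{v^{(i-1)}}\otimes\proj{u^{(i)}} .
\]

\emph{Denominators.}
Every diagonal entry of $D(z)$, other than that of $\ket{0\cdots0}$, is an integer polynomial of degree at most three.
Its constant term is positive, and its coefficients are bounded in modulus by $CM$ for a constant $C$.
There are $O(M^4)$ such polynomials.
Let $Q$ be the product of all of them and of the factors $z^{2d}(1+z)^{2d}\prod_a\chi_a^2$ for all blocks.
Then $QR$ and $QV$ have integer polynomial entries of degree $O(M^4)$.
For $0<z\le1/(C'M)$, with $C'$ a large constant, all these cubics are at least $1/2$ and the $t_a$ within each block are distinct.
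This gives condition (a) of Lemma~\ref{lem:continue}.

\emph{Small $z$.}
In each block, apply the Gram--Schmidt procedure to the vectors
\[
w_j=\prod_{b<j}(\hat t-t_b)\,u,\qquad j=0,\dots,d-1 .
\]
Component $a$ of $w_j$ vanishes for $a<j$, equals $z^j(j!+O(z))$ for $a=j$, and is $O(z^{j+1})$ for $a>j$.
The resulting orthogonal matrix is therefore $\mathcal O=I+O(z)$.
The vectors $w_0,\dots,w_j$ span the same space as $u,\hat tu,\dots,\hat t^{\,j}u$.
Hence the symmetric matrix $\mathcal O^{\mathsf T}\hat t\,\mathcal O$ is tridiagonal, and it equals $\operatorname{diag}(0,\dots,d-1)+O(z)$.

The first column of $\mathcal O$ is $u/\|u\|$.
Comparing leading coefficients in Lagrange's interpolation formula gives $\sum_at_a^j/\chi_a=0$ for $j\le d-2$.
So $v$ is orthogonal to $u,\dots,\hat t^{\,d-2}u$, and the last column of $\mathcal O$ is $\pm v/\|v\|$.
In the new basis, each term of $V(z)$ becomes $\|v^{(i-1)}\|^2\|u^{(i)}\|^2\,\proj{d-1}\otimes\proj0$.

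By Eq.~\eqref{eq:wall}, $D(z)+\lambda V(z)$ is thus unitarily equivalent to $\Pi(N+V')\Pi$ on the range of $\Pi$, for an Ising operator $V'$ with
\[
\|V'\|\le O(Mz)+\lambda\Sigma,\qquad\Sigma=\sum_i\|v^{(i-1)}\|^2\|u^{(i)}\|^2 .
\]
Enlarge $C'$ so that the first term is at most $1/20$, and take $\lambda_0=1/(20\Sigma)$.
Then $\lambda_0\|V(z)\|\le1/20$ and $\|V'\|\le1/10$.
Each coefficient of $V'$ is obtained from $z$ and $\lambda$ by arithmetic and square roots on matrices of constant size.
Lemma~\ref{lem:wall} now gives condition (b).
By Lemma~\ref{lem:continue}, we know the rational function $e_k(R(z),V(z))$.

\emph{Large $z$.}
For a main level $a$, the factor $t_a-t_{a^*}$ of $\chi_a$ is asymptotic to $-\rho_{a^*}z^2$.
The product of the remaining factors is asymptotic to $\nu_az^{3(d-2)}$.
Thus $\chi_a\sim-\nu z^{3d-4}$, and in the same way $\chi_{a^*}\sim\nu z^{3d-4}$.
All components of $u$ tend to $1$, while those of $v$ tend to $1$ on main levels and to $-1$ on twins.
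In particular, $V(z)$ has a finite limit $V_\infty$.

Call a configuration of levels \emph{resonant} if it contains no twin and its values of $\theta$ sum to zero.
These are exactly the configurations whose entry in $D(z)$ has no $z^2$ or $z^3$ term.
Hence $zR(z)$ has a limit $R_\infty$ that vanishes on nonresonant configurations.
On a nonzero resonant configuration, $R_\infty$ is the reciprocal of the number of blocks outside level $0$.
By homogeneity, we can compute
\[
\lim_{z\to\infty}z^{k-1}e_k(R(z),V(z))=e_k(R_\infty,V_\infty).
\]

It remains to identify this number with $e_k(S)$.
Encode a valid word by placing block $i$ in the main level of $(y_i,y_{i+1})$.
The sum of the $\theta$'s telescopes to zero, so this configuration is resonant, and $R_\infty$ agrees with $\Phi^+$ on it.
Suppose the $i$th term of $V_\infty$ takes it to a resonant configuration in which blocks $i-1$ and $i$ hold the pairs $(x_1,x_2)$ and $(x_3,x_4)$.
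Then
\[
\omega_{i-1}(y_{i-1}-x_1)+\omega_i(x_2-x_3)+\omega_{i+1}(x_4-y_{i+1})=0 .
\]
By Eq.~\eqref{eq:digits}, $x_1=y_{i-1}$, $x_2=x_3$, and $x_4=y_{i+1}$.
The new configuration therefore encodes a valid word that agrees with $y$ outside position $i$.
Conversely, the $i$th term reaches every such word, including $y$ itself, with amplitude $1$.
So $V_\infty$ agrees with $G$ on encoded words and connects them to no other resonant configuration.
Every bracket of $(R_\infty,V_\infty)$ is a sum over walks from $\ket{0\cdots0}$ through resonant configurations, and hence equals the corresponding bracket of $(\Phi^+,G)$.
Equation~\eqref{eq:brackets} gives $e_k(R_\infty,V_\infty)=e_k(S)$.
\end{proof}

\section{Counting with word systems}\label{app:words}

\begin{proof}[Proof of Lemma~\ref{lem:words}]
We encode the machine of Lemma~\ref{lem:machine} by overlapping pairs of symbols, adapting Ref.~\cite{Wrochna} so that shortest paths can be counted.

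\emph{The system.}
Add sites $0$ and $L+1$, which are always blank.
For each rule $r$ on bond $j$, allow site $j$ to hold an extra symbol, also called $r$.
The word has one position for each bond $j=0,\dots,L$.
A letter at position $j$ is a set $\mathcal X\times\mathcal Y$ of possible contents of sites $j$ and $j+1$.
The \emph{passive} letters are the singletons $\{\sigma\}\times\{\tau\}$ in which $\sigma$ is not a rule symbol.
Each rule $r:(\sigma,\tau)\to(\sigma',\tau')$ on bond $j$ contributes three \emph{active} letters,
\[
r_1=\{\sigma,r\}\times\{\tau\},\qquad r_2=\{r\}\times\{\tau,\tau'\},\qquad r_3=\{r,\sigma'\}\times\{\tau'\}.
\]
The letter $\mathcal X\times\mathcal Y$ may be followed by $\mathcal X'\times\mathcal Y'$ if $\mathcal Y\cap\mathcal X'\ne\emptyset$ and at least one of the two is passive.
The intersection is then a single symbol, which we regard as the content of the shared site.
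Number the letters at each position so that $\{\square\}\times\{\square\}$ is $0$, and impose no further constraint at the ends.
This defines a word system $S$ over a fixed number of letters.

\emph{The component of the zero word.}
Each vertex of $\mathcal T$ is encoded by a word of passive letters.
An edge of $\mathcal T$ that applies $r$ on bond $j$ gives a path of seven moves:
\[
\text{passive}[\sigma\tau],\ \ r_1[\sigma\tau],\ \ r_1[r\tau],\ \ r_2[r\tau],\ \ r_2[r\tau'],\ \ r_3[r\tau'],\ \ r_3[\sigma'\tau'],\ \ \text{passive}[\sigma'\tau'].
\]
Here we list the letter at position $j$, with the contents of its two sites in brackets.
We now find all moves available at these words.

A letter with only passive neighbors can change only to another letter containing the same two site contents.
From a passive word, the moves are therefore exactly the first steps along its incident edges.
Next, consider one of the six interior words of a path, whose active letter is at $j$.
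\begin{itemize}
\item The letters at $j-1$ and $j+1$ must stay passive.
They can change only the contents of sites $j$ and $j+1$, respectively, and only within the active letter.
These moves lie on the path.
\item If site $j$ holds $r$, the letter at $j$ can change only to another letter of $r$ containing the same contents.
This move also lies on the path.
Otherwise, it can become passive, or become the adjoining active letter of another edge that meets the same tree vertex and uses the same bond.
\item A letter at distance at least two from $j$ could only become active.
Its sites hold no head and no rule symbol, so this would have to be through the start rule.
That is impossible: either the current edge is the start edge and $j=L-1$, or site $L$ is nonblank.
\end{itemize}
The component is thus obtained from $\mathcal T$ by subdividing each edge into seven, and then joining those neighbors of each original vertex that use the same bond.
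It is a tree in which some stars have been completed to cliques, so shortest paths are unique.
The shortest path from the root follows $\mathcal T$, and it skips a passive word exactly when the incoming and outgoing edges use the same bond.
By Lemma~\ref{lem:machine}(i), the set of nonzero letters after $t$ steps toward a leaf $x$ does not depend on $x$.
Hence neither does the value $\Phi_t$ of $\Phi$, and we can compute it.

\emph{The count.}
Form $S'$ from $S$ by forbidding the active letters of all rules that turn an unflagged symbol into a flagged one.
The matrices $\Phi$ and $G$ of $S'$ are principal submatrices of those of $S$.
By Lemma~\ref{lem:machine}(iii), a forbidden letter first appears at the same known distance $\ell$ on every accepting branch, and it never appears on a rejecting branch.
Thus $|f^{-1}(1)|$ deleted words lie at distance $\ell$ from the zero word, and none lies closer.

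A bracket with fewer than $2\ell$ factors of $G$ is a sum over closed walks that are too short to visit a deleted word.
It has the same value for $S$ and $S'$.
At order $2\ell$, only the first term of Eq.~\eqref{eq:brackets} can therefore differ.
The walks responsible go to a deleted word by the unique shortest path and return the same way.
Consequently,
\[
e_{2\ell}(S')-e_{2\ell}(S)=\frac{|f^{-1}(1)|}{\Phi_\ell\prod_{t=1}^{\ell-1}\Phi_t^2},
\]
and the two coefficients determine $|f^{-1}(1)|$.
\end{proof}

\section{Details of the decoder}\label{app:decode}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
For distinct integers $x_0<\dots<x_r$, we have $\prod_{j\ne i}|x_i-x_j|\ge i!\,(r-i)!$.
Lagrange's formula then has two consequences.
First, a polynomial of degree at most $r$ that is bounded by $1$ on these nodes is bounded by $(2X)^r/r!\le(2eX/r)^r$ at any point within distance $X$ of all of them.
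Second, a monic polynomial of degree $r$ has modulus at least $r!/2^r$ at one of the nodes.

By linear programming, find a monic $Q$ of degree $K$ and a polynomial $Y$ of degree at most $2K$ such that
\[
|Q(j)|\le m^K,\qquad|Y(j)-y_jQ(j)|\le\epsilon m^K,\qquad j=1,\dots,m .
\]
The program is feasible: let $Q$ vanish on $K$ indices that include all the bad ones, and let $Y=pQ$.

For any solution, $|Y-pQ|\le2\epsilon m^K$ at the good indices, of which there are at least $2K+1$.
Since $m\le4K$, the first consequence gives $|Y-pQ|\le2\epsilon m^K(4e)^{2K}$ at every index.
By the second, all but at most $K$ indices satisfy $|Q(j)|\ge K!/2^K\ge(m/8e)^K$.
Select the $K+1$ indices at which $|Q(j)|$ is largest.
At each of them,
\[
|Y(j)/Q(j)-p(j)|\le2\epsilon(4e)^{2K}(8e)^K .
\]
Interpolate these $K+1$ values and evaluate the result at $x$.
This multiplies the error by at most $(2ex/K)^K\le(8ex/m)^K$.
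The total error is at most $2\epsilon(1024e^4x/m)^K$, and $1024e^4<2^{16}$.
\end{proof}

\end{document}
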